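# The transcendental lattice of an extremal elliptic surface, computed on the $j$-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Degtyarev's description of the transcendental lattice and the Mordell–Weil group of an extremal elliptic surface. On the $j$-line the skeleton becomes a single segment, and the intersection form comes from a single crossing. As an application, we write this form as a sum of squares and find the lattices of all pseudo-trees.

## 1. Introduction

### 1.1. Principal results

A Jacobian elliptic surface $X$ is *extremal* if its Picard number is $h^{1,1}(X)$ and its Mordell–Weil group $MW(X)$ is finite. Suppose that its $j$-invariant is not constant and that no fiber is of type $\tilde{\mathbf E}$. Then $X$ is encoded by its *skeleton* $\Gamma$, a trivalent ribbon graph with oriented edges.

The main theorem of Degtyarev's paper [4, §4.3] concerns the complement in $X$ of the section and the singular fibers. It expresses through $\Gamma$ the second homology and cohomology of this complement, the intersection form, and the Kronecker pairing. The transcendental lattice $\mathcal T_X$ and the group $MW(X)$ follow. We reprove these statements in full as Theorem 3.2.1 and Corollary 3.3.1.

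In [4] the computation takes place over $\Gamma$. The monodromy is obtained from the braid monodromy of a trigonal curve, found in [2]. An edge end is then marked at every vertex, and the graph is pushed off itself according to the marking. Crossings appear both at the vertices and on the edges. The latter are shown not to contribute, and the resulting formula is compared with the symmetric one.

We compose the elliptic fibration with its $j$-invariant. This moves the whole graph into the fiber, and the base becomes a plane with two special points, whatever $\Gamma$ may be. Cutting the plane in half gives the two groups. Each homology class has one representative over the segment $[0,1]$ and another over a graph crossing this segment exactly once, and the crossing gives the symmetric formula directly. No marking or perturbation of $\Gamma$ is needed. The monodromy is read from the period ratio, so trigonal curves and braids are not needed either.

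The ingredients have precedents. Cycles swept out along paths are used to compute transcendental lattices by Fukae [5] and Arima–Shimada [1], as well as in [4]. Replacing a path by a loop weighted by $(\text{monodromy}-1)^{-1}$ is the classical regularization of twisted cycles, see Kita–Yoshida [6]; the same factor appears in [5] and in Meyer's form [8]. Moving the graph into the fiber is a geometric version of Shapiro's lemma. It is standard for period polynomials, where Haberland's formula is the counterpart of (3.3) below, see Paşol–Popa [10]. No result of these papers is used in our proof. The corollary comes from the same two exact sequences as in [4, §3.3].

### 1.2. Examples

In Theorem 4.1.1 we identify $\mathcal T_X$ with an explicit sublattice of the standard lattice spanned by the vertices of $\Gamma$. I am not aware of an earlier appearance of this description. It yields the following statement without the induction on trees of [4, §5]. We use Kodaira's notation for the fibers.

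**Theorem 1.2.1.** *Let $k\ge1$. Let $X$ be an extremal elliptic surface whose singular fibers are $d$ fibers of type $\mathrm I_1^*$, $k+1-d$ fibers of type $\mathrm I_1$, and one more fiber $F$.*

1. *If $F$ is of type $\mathrm I^*_{5k-1}$, then $\mathcal T_X\cong\mathbf D_{k-1}\oplus[4]^d$.*
2. *If $F$ is of type $\mathrm I_{5k-1}$, then $m=(k-d)/2$ is an integer, and $\mathcal T_X$ is isomorphic to the lattice of all $(x,y)\in\mathbb Z^{k-1}\oplus[4]^d$ such that*
$$3(x_1+\dots+x_m)+(x_{m+1}+\dots+x_{k-1})+4(y_1+\dots+y_d)=0 .$$

For $d=0,1$ these are the four series of [4, §1.2]; in case (2) with $d=1$, eliminate $y_1$. The case $d\ge2$ was posed as a problem in [3, §5.6].

### 1.3. Contents of the paper

Section 2 fixes the notation and states the classical facts that we use. The main theorem and its corollary are proved in Section 3. Section 4 contains the application and is not needed for that proof.

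## 2. Preliminaries

### 2.1. Lattices

Homology has integral coefficients unless stated otherwise. The radical of a lattice $\mathcal L$ is denoted by $\ker\mathcal L$. A symmetric bilinear form is specified by its squares. The lattice $\mathbb Z^n$ carries the standard form, $\mathbf D_n\subset\mathbb Z^n$ consists of the vectors with even coordinate sum, and $[4]$ is generated by a vector of square $4$.

### 2.2. Elliptic surfaces

Let $\mathrm{pr}\colon X\to B$ be a relatively minimal elliptic surface with a section $E$ and nonconstant $j$-invariant $j_X\colon B\to\mathbb P^1$. The genus of $B$ is arbitrary. The modular function $j$ is normalized by $j(\omega)=0$ and $j(i)=1$, where $\omega=e^{2\pi i/3}$.

Let $D$ be the union of $E$ and the singular fibers. Let $\mathcal S_X\subset H_2(X)$ be spanned by the components of $D$, and put $\mathcal T_X=\mathcal S_X^\perp$. We write $X^\circ=X\smallsetminus D$. In [4] a regular neighborhood of $D$ is removed instead, which changes neither the homotopy type nor the intersection form.

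The following facts are needed for Corollary 3.3.1 only. By Shioda [11], the group $NS(X)$ is torsion free, $\mathcal S_X$ is nondegenerate, and
$$MW(X)\cong NS(X)/\mathcal S_X. \tag{2.1}$$
By the exponential sequence, $H_2(X)/NS(X)$ is torsion free. Hence $H_2(X)$ is a unimodular lattice and $\mathcal T_X$ is nondegenerate.

### 2.3. The skeleton

From now on $X$ is extremal and has no fibers of type $\tilde{\mathbf E}$, that is, $\mathrm{IV}^*$, $\mathrm{III}^*$, or $\mathrm{II}^*$. By Nori's criterion [9], which serves as the definition in [4], this means the following:

- $j_X$ is unramified outside $0,1,\infty$;
- its ramification index is $3$ at each point over $0$ and $2$ at each point over $1$;
- the singular fibers are exactly the fibers over the poles of $j_X$.

In particular, $X^\circ\to j_X^{-1}(\mathbb C)$ is a locally trivial bundle of punctured tori.

The *skeleton* is the graph $\Gamma=j_X^{-1}[0,1]$. Its set of vertices is $V=j_X^{-1}(0)$, and the points over $1$ are the midpoints of its edges. Every half-edge contains exactly one point over $\frac12$, so we identify the set of edge ends with
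$$\mathcal E=j_X^{-1}(\tfrac12).$$
For $\alpha\in\mathcal E$, let $v(\alpha)$ be its vertex, $\operatorname{nx}\alpha$ the next end counterclockwise at this vertex, and $\operatorname{op}\alpha$ the other end of the same edge. An oriented edge $e$ has a tail $e^-\in\mathcal E$ and a head $e^+\in\mathcal E$. The fiber of $X^\circ$ over $\alpha$ is denoted by $F_\alpha$.

## 3. The main theorem

### 3.1. The homological invariant

Let $\mathcal H=\mathbb Za\oplus\mathbb Zb$, with the alternating form $a\cdot b=1$, and let
$$\mathbb X=\begin{bmatrix}-1&1\\-1&0\end{bmatrix},\qquad \mathbb Y=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.$$
Then $\mathbb X^3=1$ and $\mathbb Y^{-1}=-\mathbb Y$.

**Lemma 3.1.1.** *One can orient the edges of $\Gamma$ and choose isometries $H_1(F_\alpha)=\mathcal H$ so that parallel transport is given by $\mathbb X$ from $\operatorname{nx}\alpha$ to $\alpha$ through their vertex, and by $\mathbb Y$ from $e^-$ to $e^+$ through the midpoint of $e$.*

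*Proof.* The function $j$ maps the arc $A$ of the unit circle from $\omega$ to $i$ homeomorphically onto $[0,1]$. Hence, over the half-edge $\alpha$, the homology of the fibers has a parallel positive basis $(a,b)$ whose period ratio $z=\int_b/\int_a$ runs through $A$. This basis is unique up to sign. Extend it to a neighborhood of either endpoint of the half-edge. There $j_X=j\circ z$, and $j_X$ and $j$ have the same ramification index, so $z$ is a local coordinate on $B$.

Near the vertex, the basis $(\mathbb Xa,\mathbb Xb)=(-a-b,a)$ has period ratio
$$-1/(1+z)=\omega+\omega^{-1}(z-\omega)+\cdots .$$
This ratio lies in $A$ along the half-edge obtained from $\alpha$ by turning through $+2\pi/3$. So, up to sign, it is the basis attached to $\operatorname{nx}\alpha$. Since $\mathbb X^3=1$, the three bases at each vertex can be chosen to make all three signs positive.

Near the midpoint, the basis $(\mathbb Ya,\mathbb Yb)=(b,-a)$ has period ratio $-1/z=i-(z-i)+\cdots$. So, up to sign, it is the basis attached to $\operatorname{op}\alpha$. Since $\mathbb Y^{-1}=-\mathbb Y$, the transport along the edge equals $\mathbb Y$ in exactly one direction. Orient the edge in this direction. ∎

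The surface $X_\Gamma$ assigned in [4] to an oriented skeleton is, by definition, the one whose monodromy obeys these two rules. We fix any orientation and isometries as in the lemma, so that $X=X_\Gamma$.

### 3.2. The homology of $X^\circ$

Let $M=\bigoplus_{\alpha\in\mathcal E}\mathcal H$. Following [4], define $\mathcal H_\Gamma\subset M$ by the equations
$$h_\alpha+\mathbb Xh_{\operatorname{nx}\alpha}+\mathbb X^2h_{\operatorname{nx}^2\alpha}=0,\qquad h_{e^+}+\mathbb Yh_{e^-}=0 \tag{3.1}$$
for all ends $\alpha$ and edges $e$. Define $\mathcal H^*_\Gamma$ as the quotient of $M^*$ by the span of the vectors
$$u\otimes\alpha+\mathbb X^*u\otimes\operatorname{nx}\alpha+(\mathbb X^*)^2u\otimes\operatorname{nx}^2\alpha,\qquad u\otimes e^++\mathbb Y^*u\otimes e^-. \tag{3.2}$$
Here $u\in\mathcal H^*$, and $u\otimes\alpha$ is the functional $h\mapsto u(h_\alpha)$. Evaluation gives a pairing $\mathcal H_\Gamma\otimes\mathcal H_\Gamma^*\to\mathbb Z$.

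**Theorem 3.2.1** (Degtyarev). *One has $H_2(X^\circ)\cong\mathcal H_\Gamma$ and $H^2(X^\circ)\cong\mathcal H^*_\Gamma$. Under these isomorphisms the Kronecker pairing becomes evaluation, and the intersection form becomes*
$$h^2=-\frac13\sum_{\alpha\in\mathcal E}h_\alpha\cdot\mathbb Xh_{\operatorname{nx}\alpha}. \tag{3.3}$$

*Proof.* Consider the map
$$J=j_X\circ\mathrm{pr}\colon X^\circ\to\mathbb C .$$
It is a bundle over $\mathbb C\smallsetminus\{0,1\}$. Its fiber $\Phi=J^{-1}(\frac12)=\bigsqcup F_\alpha$ has $H_1(\Phi)=M$, with the alternating intersection form $h\cdot h'=\sum h_\alpha\cdot h'_\alpha$.

*The groups.* Cut $X^\circ$ into the two halves
$$X_0=\{\operatorname{Re}J\le\tfrac12\},\qquad X_1=\{\operatorname{Re}J\ge\tfrac12\},\qquad X_0\cap X_1\cong\mathbb R\times\Phi .$$
Each half-plane contains just one critical value of $j_X$, so its preimage in $B$ consists of contractible pieces, one for each point over that value. Hence, for $\nu=0,1$, the half $X_\nu$ deformation retracts onto $J^{-1}(\nu)$. This is a disjoint union of punctured tori, so $H_2(X_\nu)=H^2(X_\nu)=0$. The Mayer–Vietoris sequences read
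$$0\to H_2(X^\circ)\xrightarrow{\Delta}M\xrightarrow{\iota}H_1(X_0)\oplus H_1(X_1),$$
$$H^1(X_0)\oplus H^1(X_1)\xrightarrow{\iota^*}M^*\xrightarrow{\Delta^*}H^2(X^\circ)\to0 .$$
The map $\iota$ transports cycles to the fibers over the vertices and the midpoints. By Lemma 3.1.1, its components are, up to sign, the left-hand sides of (3.1); the three expressions at a vertex are the same component written in three bases. The map $\iota^*$ is the transpose of $\iota$, so its image is spanned by (3.2). This gives both isomorphisms. The assertion about the Kronecker pairing is the adjointness of $\Delta$ and $\Delta^*$.

*The form.* Recall that $\Delta[C_0-C_1]=[\partial C_0]$ whenever $C_0-C_1$ is a cycle and $C_\nu$ lies in $X_\nu$. Write $\gamma\times u$ for the chain swept out by a $1$-cycle $u$ transported over a path $\gamma$, oriented with the path first. Given $h\in\mathcal H_\Gamma$, we construct two representatives of $\Delta^{-1}h$.

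For the first one, transport each $h_\alpha$ along its half-edge to obtain the chain $[0,1]\times h$. Since $\iota h=0$, its ends bound in $J^{-1}(0)$ and $J^{-1}(1)$. Capping them there, we get a cycle $Z$ over $[0,1]$ with $\Delta[Z]=h$.

For the second one, take the circle $|w-\frac12|=1$ together with its vertical diameter. Let $\gamma_0$ and $\gamma_1$ be the loops that start at $\frac12+i$, run down the diameter, and return along the left and the right semicircle, respectively. Identify the fibers over the diameter with $\Phi$. The loop $\gamma_0$ goes clockwise around $0$, and $\gamma_1$ goes around $1$. By Lemma 3.1.1, their monodromies $\sigma,\tau\colon M\to M$ are
$$(\sigma u)_\alpha=\mathbb Xu_{\operatorname{nx}\alpha},\qquad(\tau u)_{e^\pm}=\mathbb Y^{\pm1}u_{e^\mp}. \tag{3.4}$$
Thus (3.1) says that $(1+\sigma+\sigma^2)h=0$ and $(1+\tau)h=0$. It follows that the rational vectors
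$$p=-\tfrac13(2h+\sigma h),\qquad q=-\tfrac12h$$
satisfy $\sigma p-p=\tau q-q=h$. In other words, the chains $\gamma_0\times p$ in $X_0$ and $\gamma_1\times q$ in $X_1$ both have boundary homologous to $h$ in the fiber over $\frac12+i$. Adding a $2$-chain in that fiber to $\gamma_0\times p-\gamma_1\times q$, we get a rational cycle $Z'$ with $\Delta[Z']=h$. As $\Delta$ is injective, $[Z']=[Z]$ over $\mathbb Q$.

The segment $[0,1]$ lies inside the circle and meets the diameter only at $\frac12$. Hence $Z$ and $Z'$ meet only in $\Phi$. Near $\Phi$ one has
$$Z=(\text{rightward arc})\times h,\qquad Z'=(\text{upward arc})\times(q-p).$$
The two arcs cross positively. Reordering a frame (base, fiber, base, fiber) into the complex orientation (base, base, fiber, fiber) costs one sign. Since $h\cdot h=0$ in $H_1(\Phi)$, we obtain
$$Z\cdot Z'=-h\cdot(q-p)=-\tfrac13\,h\cdot\sigma h .$$
This is (3.3). ∎

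### 3.3. The invariants of $X$

**Corollary 3.3.1** (Degtyarev). *One has $\mathcal T_X\cong\mathcal H_\Gamma/\ker\mathcal H_\Gamma$ and $MW(X)\cong\operatorname{Tors}\mathcal H^*_\Gamma$.*

*Proof.* By Poincaré–Lefschetz duality, the exact sequences of the pair $(X,D)$ become
$$H_2(X^\circ)\to H_2(X)\to H^2(D),\qquad H_2(D)\to H_2(X)\to H^2(X^\circ)\to H_1(D).$$
The curve $D$ is obtained from closed oriented surfaces by identifying finitely many points. So $H_1(D)$ is free, and the map $H_2(X)\to H^2(D)$ records the intersection numbers with the components of $D$.

By the first sequence, $H_2(X^\circ)$ maps onto $\mathcal T_X$. This map preserves the form and $\mathcal T_X$ is nondegenerate, so its kernel is the radical.

By the second sequence, $\operatorname{Tors}H^2(X^\circ)=\operatorname{Tors}\bigl(H_2(X)/\mathcal S_X\bigr)$. As $H_2(X)/NS(X)$ is torsion free, this group is $\operatorname{Tors}\bigl(NS(X)/\mathcal S_X\bigr)$. By (2.1), it is the finite group $MW(X)$. It remains to apply Theorem 3.2.1. ∎

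## 4. Example: pseudo-trees

### 4.1. A sum of squares

Put $\operatorname{sg}e^\pm=\pm1$, and let
$$\varphi=\operatorname{op}\circ\operatorname{nx},\qquad\varepsilon_\alpha=\operatorname{sg}(\operatorname{nx}\alpha).$$
The monodromy of $J$ around $\infty$ is $\sigma\tau$, and (3.4) gives
$$(\sigma\tau u)_\alpha=\varepsilon_\alpha\begin{bmatrix}1&1\\0&1\end{bmatrix}u_{\varphi\alpha}.$$
Hence the singular fibers correspond to the orbits of $\varphi$, which we call *regions*. For a region $R$ with $n$ elements, put $\varepsilon_R=\prod_{\alpha\in R}\varepsilon_\alpha$. By Kodaira's list of local monodromies [7], the fiber is of type $\mathrm I_n$ if $\varepsilon_R=1$ and of type $\mathrm I_n^*$ if $\varepsilon_R=-1$.

Pick an element $\alpha_R\in R$. Define signs $r_\alpha$, $\alpha\in R$, by
$$r_{\alpha_R}=1,\qquad r_{\varphi\alpha}=\varepsilon_\alpha r_\alpha\quad\text{if }\varphi\alpha\ne\alpha_R.$$
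In the lattice $\mathbb Z^V$ with orthonormal basis $V$, put $\rho_R=\sum_{\alpha\in R}r_\alpha\,v(\alpha)$.

**Theorem 4.1.1.** *The lattice $\mathcal T_X$ is isomorphic to the lattice of all $\ell\in\mathbb Z^V$ such that $\rho_R\cdot\ell=0$ whenever $\varepsilon_R=1$, and $\rho_R\cdot\ell$ is even whenever $\varepsilon_R=-1$.*

*Proof.* Write $h_\alpha=x_\alpha a+y_\alpha b$. The edge equations in (3.1) are equivalent to
$$y_\alpha=-\operatorname{sg}(\alpha)\,x_{\operatorname{op}\alpha},\qquad\alpha\in\mathcal E.$$
They imply $\sum_\alpha x_\alpha y_\alpha=0$, because the terms at the two ends of each edge cancel.

Number the ends at a vertex $v$ cyclically by $0,1,2$. The vertex equation reads
$$(x_0+y_1)a+(x_2+y_0)b-(x_1+y_2)(a+b)=0 .$$
It says that the three coefficients have a common value, which we call $\ell_v$. Substituting $y_0=\ell_v-x_2$, $y_1=\ell_v-x_0$, $y_2=\ell_v-x_1$, one finds
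$$-h_0\cdot\mathbb Xh_1=x_0x_1+y_0y_1-x_1y_0=\ell_v^2-(x_0y_0+x_1y_1+x_2y_2).$$
The last expression is cyclically symmetric, so (3.3) turns into
$$h^2=\sum_{v\in V}\ell_v^2 .$$
Since $\mathbb Z^V$ is definite, the kernel of the map $h\mapsto\ell$ is $\ker\mathcal H_\Gamma$. By Corollary 3.3.1, its image is isomorphic to $\mathcal T_X$.

Eliminating $y$, we see that $\ell$ lies in the image if and only if the system
$$x_\alpha-\varepsilon_\alpha x_{\varphi\alpha}=\ell_{v(\alpha)},\qquad\alpha\in\mathcal E,$$
has an integral solution. This system splits over the regions. Within a region $R$, all equations but one express the unknowns successively through $x_{\alpha_R}$. The remaining one can be replaced by the sum of all the equations with the coefficients $r_\alpha$, which telescopes to
$$(1-\varepsilon_R)\,x_{\alpha_R}=\rho_R\cdot\ell .$$
This equation is solvable exactly under the stated conditions. ∎

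**Lemma 4.1.2.** *If $\varepsilon_R=1$, then $\rho_R^2=|R|$.*

*Proof.* Extend $r$ by zero outside $R$. Then $r_{\varphi\alpha}=\varepsilon_\alpha r_\alpha$ for all $\alpha\in\mathcal E$. Substituting $\beta=\operatorname{nx}\alpha$, we get
$$\rho_R^2-|R|=2\sum_\alpha r_\alpha r_{\operatorname{nx}\alpha}=2\sum_\beta\operatorname{sg}(\beta)\,r_{\operatorname{op}\beta}\,r_\beta=0,$$
since the terms at the two ends of each edge cancel again. ∎

### 4.2. Proof of Theorem 1.2.1

There are $k+1$ regions with one element and one region $R$ with $5k-1$ elements. So $|\mathcal E|=6k$ and $|V|=2k$.

A one-element region $\{\alpha\}$ satisfies $\operatorname{op}\alpha=\operatorname{nx}\alpha$, so it comes from a loop at the vertex $v=v(\alpha)$. The other two ends at $v$ are $\beta=\operatorname{nx}^{-1}\alpha$ and $\varphi\beta=\operatorname{op}\alpha$. They belong to $R$, and $\varepsilon_\beta=-\varepsilon_\alpha$. Call these $k+1$ vertices *leaves* and the other $k-1$ vertices *nodes*. All three ends at a node belong to $R$.

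At a leaf one has $\rho_{\{\alpha\}}=v$. Thus Theorem 4.1.1 requires $\ell_v=0$ at the leaves of type $\mathrm I_1$ and $\ell_v\in2\mathbb Z$ at those of type $\mathrm I_1^*$. These conditions cut out the lattice $\mathbb Z^{k-1}\oplus[4]^d$, the values of $\ell$ being $x_1,\dots,x_{k-1}$ at the nodes and $2y_1,\dots,2y_d$ at the leaves of type $\mathrm I_1^*$. Only the condition for $R$ is left.

Suppose that $\varepsilon_R=-1$. Modulo $2$, the vector $\rho_R$ is the sum of the nodes. So the condition is that $\sum x_i$ be even, which proves (1).

Suppose that $\varepsilon_R=1$. The coefficient of $\rho_R$ at a leaf is $r_\beta+r_{\varphi\beta}=(1-\varepsilon_\alpha)r_\beta$. It is $0$ for type $\mathrm I_1$ and $\pm2$ for type $\mathrm I_1^*$. The coefficient at a node is $\pm1$ or $\pm3$. If $\pm3$ occurs $m$ times, Lemma 4.1.2 gives
$$9m+(k-1-m)+4d=5k-1,$$
so $m=(k-d)/2$. After reordering the coordinates and changing their signs, the condition $\rho_R\cdot\ell=0$ becomes the equation in (2). ∎
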